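\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\nm}{\operatorname{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}{\Large\bf
Almost non-negative wavefunctions for the double semion model and other twisted gauge theories
}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $\psi$ be the ground state of the double semion model on a sphere. Its amplitude on a configuration of $n$ loops is proportional to $(-1)^n$. Freedman conjectured that these signs are intrinsic, meaning that no local quantum circuit makes all amplitudes non-negative. We prove that the approximate form of this conjecture is false. For every $\eps>0$, some nearest-neighbour circuit $U$ brings $\psi$ within distance $\eps$ of a non-negative vector. The circuit uses no ancillas, and its depth is polynomial in $\log(1/\eps)$ and independent of the size of the lattice. We first construct two almost non-negative orthogonal matrices whose product is almost non-positive. With their help, a local circuit can absorb any sign computed by a permutation branching program of bounded width that walks through the lattice. This gives the result for the double semion model on surfaces of any fixed genus, and for Dijkgraaf--Witten models with $\pm1$-valued cocycles in any dimension. It also applies, with ancillas, to the cluster state and to emergent fermions in three dimensions. If the number of ancillas is unrestricted, it applies to every real state. The exact conjecture, $\eps=0$, is not decided here.
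}

\section{Introduction}

The double semion model was introduced in 2005 by Levin and Wen \cite{LW}. Like the toric code, it has a ground state which is a superposition of all configurations of closed loops. In the toric code all amplitudes are equal, whereas in the double semion model each loop contributes a factor $-1$. Fisher asked whether there is a gapped ground state which no local quantum circuit maps to a vector with non-negative amplitudes. Freedman conjectured that the double semion model is an example. Both the question and the conjecture are recorded by Hastings \cite{H}, who calls this property an \emph{intrinsic sign problem} of the ground state. Hastings proved a version for Hamiltonians. No commuting projector Hamiltonian which satisfies a local topological order condition, and whose ground space is the image of the double semion ground space under a local circuit, is stoquastic, i.e., has non-positive off-diagonal entries.

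Obstructions to stoquastic Hamiltonians were later derived for many other phases \cite{RK,SGR,Seo}. In the opposite direction, Shackleton \cite{Sh} showed that twisted quantum doubles have non-stoquastic Hamiltonians which can be simulated without a sign problem. Less is known about the wavefunctions themselves. Ellison, Kato, Liu and Hsieh \cite{EKLH} proved that no \emph{symmetric} finite-depth circuit makes the cluster state non-negative in a basis where the symmetry is diagonal. More recently, Ellison et al.\ \cite{ELL} found topological states which no finite-depth circuit can even make real.

These statements about wavefunctions are exact. To state the approximate problem, let $\phi$ be a non-zero real vector, let $|\phi|$ be the vector of the moduli of its entries, and define the \emph{average sign} of $\phi$ by
\begin{equation}\label{sg}
\sg(\phi):=\frac{\sum_x\phi(x)|\phi(x)|}{\sum_x\phi(x)^2}.
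\end{equation}
If $\phi$ is a unit vector, then
\begin{equation}\label{dist}
\big\|\phi-|\phi|\big\|^2=2(1-\sg(\phi)).
\end{equation}
Torlai et al.\ \cite{T} maximized the average sign numerically over local circuits. They raised the question of how the resources needed to reach a given average sign scale with the size of the system. The approximate form of Freedman's conjecture asserts that, for some $\delta>0$, circuits of any fixed depth leave the double semion state at distance at least $\delta$ from all non-negative vectors, once the system is large. The usual obstruction to preparing topological order by a shallow circuit tolerates errors in this way \cite{BHV}. Moreover, small errors are allowed in a common definition of a phase of matter, see e.g.\ \cite{CP}. Up to an overall sign, every real unit vector has overlap at least $2^{-1/2}$ with a non-negative one. We know of no earlier size-independent improvement of this trivial bound for the double semion state. The known circuits which remove its signs are non-local, see \cite{Sh}.

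We show that no such $\delta$ exists. For every $\eps\in(0,1/2)$, there is a nearest-neighbour circuit $U$ without ancillas such that
\begin{equation}\label{main}
\big\|U\psi-|U\psi|\big\|\le\eps,\qquad \operatorname{depth}(U)\le C\big(\log(2/\eps)\big)^{C},
\end{equation}
where $C$ does not depend on the size of the lattice (Theorem~\ref{thm:gauge}). The error in \eqref{main} is the norm error of the whole wavefunction, not an error per site. Thus a non-negative wavefunction reproduces, within $2\eps$, the expectation of every observable of norm one in a state of the double semion phase.

Section~\ref{sec:mat} contains the algebraic part of the proof. A product of non-negative matrices is non-negative, but this fails badly for almost non-negative orthogonal matrices. We obtain explicit examples from the classical Gauss sum of the norm form of $\mathbb F_{q^2}$ over $\mathbb F_q$. These matrices normalize a group of permutation matrices, and this group can serve as the set of corrections in a teleportation scheme. Teleportation based on an irreducible group representation goes back to \cite{BDMS}. That sparse non-negative vectors can imitate vectors with signs is familiar from subset states \cite{GB}.

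In Section~\ref{sec:prog}, we show that a sign which is computed by a permutation branching program \cite{Ba} can be absorbed by two layers of local gates. The program routes several teleported registers through the lattice, as in the garden-hose model of Buhrman, Fehr, Schaffner and Speelman \cite{BFSS}. Speelman \cite{Sp} used such routing to apply a phase gate depending on distributed data. The new point is that the registers and the measurement records end up in an almost non-negative state. All corrections along the route are permutations, so errors arise only at its two ends. This is why they do not grow with the size of the system.

In Section~\ref{sec:gauge}, we find such programs for twisted gauge theories, remove the need for ancillas, and prove \eqref{main}. In Section~\ref{sec:more}, we treat exchange signs. In particular, the obstruction of \cite{EKLH}, which is a theorem for $\eps=0$, disappears for every $\eps>0$. We also show that every real state can be made almost non-negative by a circuit of bounded range if the number of ancillas is not restricted.

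Our results concern wavefunctions. We do not claim that $|U\psi|$ is the ground state of a local stoquastic Hamiltonian, so there is no conflict with \cite{H,RK,SGR,Seo}. Nor do we decide Freedman's conjecture for $\eps=0$. We show that any proof of it must be sensitive to errors which are exponentially small in the range of the circuit.

\section{Almost non-negative orthogonal matrices}\label{sec:mat}

We apply \eqref{sg} to matrices as well, by treating a matrix as the vector of its entries. The average sign is unchanged by permuting the entries, appending zeros, or multiplying by a positive number. It satisfies $\sg(\phi\otimes\phi')=\sg(\phi)\sg(\phi')$. If a vector is cut into blocks, its average sign is the mean of those of the non-zero blocks, weighted by their squared norms.

Fix $m\ge2$ and set $q:=2^m$, $F:=\mathbb F_q$ and $E:=\mathbb F_{q^2}$. For $k,z\in E$, we denote
$$\bar z:=z^q,\qquad \nm(z):=z\bar z\in F,\qquad [k,z]:=k\bar z+\bar kz\in F.$$
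The form $[\cdot,\cdot]$ is $F$-bilinear and non-degenerate, and
\begin{equation}\label{square}
\nm(k+\alpha z)=\nm(k)+\alpha[k,z]+\alpha^2\nm(z),\qquad\alpha\in F.
\end{equation}
Let $e:F\to\{\pm1\}$ be a non-trivial additive character. The norm $\nm$ takes each non-zero value of $F$ exactly $q+1$ times. Hence
\begin{equation}\label{gauss}
\sum_{k\in E}e(\alpha\nm(k))=1-(q+1)=-q,\qquad \alpha\in F\setminus\{0\}.
\end{equation}

The additive group $\Omega:=E\times F$ has $q^3$ elements, and its characters are
$$\chi_{k,l}(z,t):=e([k,z]+lt),\qquad (k,l)\in\Omega.$$
The vectors $u_{k,l}:=q^{-3/2}\chi_{k,l}$ form an orthonormal basis of $\mathbb R^\Omega$. Let $V$ be the span of the $u_{k,l}$ with $l\ne0$. For $c\in F$, we define a symmetric matrix $D_c$ by
\begin{equation}\label{Dc}
D_cu_{k,l}:=e\big(c\nm(k)/l\big)u_{k,l}\quad(l\ne0),\qquad D_cu_{k,0}:=0.
\end{equation}
Thus $D_0$ is the orthogonal projection onto $V$, each $D_c$ is orthogonal on $V$, and $D_cD_{c'}=D_{c+c'}$.

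\begin{proposition}\label{prop:sign}
We have $\sg(D_0)=1-2/q$, and $\sg(D_c)=-(1-2/q)$ for $c\ne0$.
\end{proposition}

\begin{proof}
The entry of $D_c$ in position $(y,y')\in\Omega^2$ is $d_c(y+y')$, where
$$d_c(z,t)=q^{-3}\sum_{l\ne0}e(lt)\sum_{k\in E}e\big(c\nm(k)/l+[k,z]\big).$$
For $c=0$, this gives
$$d_0(z,t)=\mathbf 1_{\{z=0\}}\big(\mathbf 1_{\{t=0\}}-q^{-1}\big).$$
Let $c\ne0$. By \eqref{square}, and since the characteristic is two,
$$c\nm(k)/l+[k,z]=(c/l)\nm\big(k+(l/c)z\big)+(l/c)\nm(z).$$
By \eqref{gauss}, the inner sum is $-q\,e(l\nm(z)/c)$. Summing over $l$, we get
\begin{equation}\label{parab}
-d_c(z,t)=q^{-1}\big(\mathbf 1_{\{\nm(z)=ct\}}-q^{-1}\big).
\end{equation}
The equation $\nm(z)=ct$ has $q^2$ solutions in $\Omega$. So, both for $d_0$ and for $-d_c$, the squares of the positive values sum to $(1-1/q)^2$, and the squares of the negative values sum to $(1-1/q)/q$. The difference of these two numbers, divided by their sum, is $1-2/q$.
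\end{proof}

\begin{remark}
Let $c,c'$ be distinct and non-zero. For large $q$, the matrices $-D_c$ and $-D_{c'}$ are almost non-negative, while their product $D_{c+c'}$ is almost non-positive. Formula \eqref{parab} explains how this is possible. Dropping the constant term makes $-D_c$ non-negative and adds one eigenvalue equal to $q$. This eigenvalue is negligible in the Hilbert--Schmidt norm, which is of order $q^{3/2}$, but it dominates in a product.
\end{remark}

Let $\Gamma$ be the set of permutations of $\Omega$ of the form
$$g(z,t)=\big(\mu z+a,\ \mu^2t+[\beta,z]+b\big),\qquad a,\beta\in E,\quad b\in F,\quad \mu\in F\setminus\{0\}.$$
This set is closed under composition, and $|\Gamma|=q^3\dim V$. We label $g$ by the point $((a,b),(\beta,\mu))$ of $\Omega\times\Omega$. The permutation matrix $R_gf:=f\circ g$ satisfies
\begin{equation}\label{Rg}
R_gu_{k,l}=\chi_{k,l}(a,b)\,u_{\mu k+l\beta,\ \mu^2l}.
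\end{equation}
In particular, it preserves $V$ and $V^\perp$.

\begin{proposition}\label{prop:normal}
For all $g\in\Gamma$ and $c,c'\in F$,
$$\sg(D_{c'}R_gD_c)=\begin{cases}1-2/q,&\text{if }c=c',\\-(1-2/q),&\text{if }c\ne c'.\end{cases}$$
\end{proposition}

\begin{proof}
Set $\delta:=\beta/\mu$. By \eqref{square}, for $l\ne0$,
$$\frac{\nm(\mu k+l\beta)}{\mu^2l}=\frac{\nm(k)}l+[k,\delta]+l\nm(\delta).$$
Together with \eqref{Dc} and \eqref{Rg}, this shows that $D_{c'}R_g=R_{g'}D_{c'}$. Here $g'$ is obtained from $g$ by adding $(c'\delta,c'\nm(\delta))$ to $(a,b)$. Hence $D_{c'}R_gD_c=R_{g'}D_{c+c'}$, which is $D_{c+c'}$ with its rows permuted. Now apply Proposition~\ref{prop:sign}.
\end{proof}

For fixed $(k,l)$ with $l\ne0$, the map $(\beta,\mu)\mapsto(\mu k+l\beta,\mu^2l)$ is a bijection of $\Omega$, because squaring is a bijection of $F$. So we may define an orthogonal operator $J$ on $\mathbb R^\Omega\otimes\mathbb R^\Omega$ by
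\begin{align*}
J(u_{k,l}\otimes u_{\mu k+l\beta,\,\mu^2l})&:=u_{k,l}\otimes|\beta,\mu\ra\qquad(l\ne0),\\
J(u_{k,0}\otimes u_{k',l'})&:=u_{k,0}\otimes|k',l'\ra.
\end{align*}
We also fix the maximally entangled unit vector
$$\Phi:=(\dim V)^{-1/2}\sum_{k,\ l\ne0}u_{k,l}\otimes u_{k,l}=(\dim V)^{-1/2}\sum_{y\in\Omega}|y\ra\otimes D_0|y\ra.$$

\begin{proposition}[Teleportation]\label{prop:tele}
For each $\xi\in V$,
$$(J\otimes\mathbf 1)(\xi\otimes\Phi)=|\Gamma|^{-1/2}\sum_{g\in\Gamma}|g\ra\otimes R_g\xi.$$
\end{proposition}

\begin{proof}
Let $l,l'\ne0$. There is exactly one pair $(\beta,\mu)$ with $(k',l')=(\mu k+l\beta,\mu^2l)$, and it has $\mu\ne0$. By \eqref{Rg},
$$q^{-3/2}\sum_{g\in\Gamma}\la u_{k',l'},R_gu_{k,l}\ra\,|g\ra=u_{k,l}\otimes|\beta,\mu\ra=J(u_{k,l}\otimes u_{k',l'}).$$
Tensor this identity with $(\dim V)^{-1/2}u_{k',l'}$ and sum over $k'$ and $l'\ne0$. This proves the statement for $\xi=u_{k,l}$, and the general case follows by linearity.
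\end{proof}

Choosing a basis of $\Omega$ over $\mathbb F_2$, we regard $\mathbb R^\Omega$ as a register of $3m$ qubits. When $D_c$ is used as a gate, it is extended by the identity on $V^\perp$.

\begin{lemma}\label{lem:eff}
The gates $D_c$ and $J$, and a gate which prepares $\Phi$ from $|0\ra$, can be implemented exactly by $\operatorname{poly}(m)$ two-qubit gates. The implementation uses $\operatorname{poly}(m)$ work qubits, which start and end in the state $|0\ra$.
\end{lemma}

\begin{proof}
The Fourier transform $|k,l\ra\mapsto u_{k,l}$ is an invertible $\mathbb F_2$-linear map of the bits followed by Hadamard gates. Up to Fourier transforms, $D_c$ is a diagonal sign matrix and $J$ is a permutation matrix. The sign, the permutation and its inverse are given by a bounded number of field operations and square roots in $F$. A square root amounts to $m-1$ squarings. Hence they have reversible circuits of size $\operatorname{poly}(m)$ which restore their work space \cite{Be}.

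To prepare $\Phi$, form the uniform superposition of all $|k,l\ra$ with $l\ne0$, copy it in the computational basis, and apply two Fourier transforms. The uniform superposition of the non-zero $l$ is obtained by rotating the $m$ bits in turn. Each angle depends only on the position of the bit and on whether all the previous bits are zero.
\end{proof}

\section{Sign programs}\label{sec:prog}

Let $\Lambda$ be a finite connected graph, whose vertices we call sites. Each site $v$ carries a finite set $X_v$. We set $X:=\prod_vX_v$, so that the state space is $\mathbb C^X$.

\begin{definition}
A \emph{sign program of width $w$} consists of sites $v_1,\dots,v_n$, maps $\sigma_1,\dots,\sigma_n$ from $X$ to the symmetric group $S_w$, and a set $M\subset\{1,\dots,w\}$. It \emph{computes} the function
$$\kappa(x):=\begin{cases}-1,&\text{if }\sigma_n(x)\dotsm\sigma_1(x)(1)\in M,\\+1,&\text{otherwise.}\end{cases}$$
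The program has \emph{range} $r$ if $\operatorname{dist}(v_j,v_{j+1})\le r$ for all $j$, and each $\sigma_j(x)$ depends only on the coordinates of $x$ within distance $r$ of $v_j$. It has \emph{load} $\nu$ if no site occurs more than $\nu$ times among $v_1,\dots,v_n$.
\end{definition}

One may think of a machine with $w$ internal states which walks through $\Lambda$ and updates its state reversibly. We will label the internal states by any convenient set.

\begin{theorem}\label{thm:prog}
Let $\kappa$ be computed by a sign program of width $w$, range $r$ and load $\nu$, and let $m\ge2$. After adding at most $6mw(\nu+1)$ ancilla qubits to each site, there is an orthogonal operator $U=U_2U_1$ with the following properties.
\begin{itemize}
\item[\rm(i)] Each of $U_1$ and $U_2$ is a product of mutually commuting gates supported in balls of radius $r$. Every gate commutes with all diagonal operators on $\mathbb C^X$.
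\item[\rm(ii)] Let $\psi$ be any real unit vector with $\kappa(x)\psi(x)\ge0$ for all $x$, and let $\Psi:=U(\psi\otimes|0\ra)$. Then
\begin{equation}\label{exact}
\sg(\Psi)=(1-2^{1-m})^w,\qquad \big\|\Psi-|\Psi|\big\|\le2\sqrt w\,2^{-m/2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We use ancilla registers $\mathsf a_j$ and $\mathsf b_j$, $j=0,\dots,n$, each a copy of $(\mathbb R^\Omega)^{\otimes w}$. For $1\le j\le n$, the registers $\mathsf b_{j-1}$ and $\mathsf a_j$ are placed at $v_j$. The register $\mathsf a_0$ is placed at $v_1$, and $\mathsf b_n$ at $v_n$. For $\sigma\in S_w$, let $P_\sigma$ be the permutation matrix which moves the $i$-th tensor factor of a register to position $\sigma(i)$. For $\mathbf g\in\Gamma^w$, let $R_{\mathbf g}:=R_{g_1}\otimes\dots\otimes R_{g_w}$.

Choose distinct non-zero $c,c'\in F$. Set $c_1:=c$ and $c_i:=0$ for $i\ne1$. Set $c_i':=c'$ for $i\in M$ and $c_i':=0$ for $i\notin M$. We define
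$$D^{\rm in}:=\bigotimes_{i=1}^wD_{c_i},\qquad D^{\rm out}:=(-1)^{|M|+1}\bigotimes_{i=1}^wD_{c_i'}.$$
The operator $U_1$ prepares $\Phi^{\otimes w}$ on each pair $(\mathsf a_j,\mathsf b_j)$. The gate for $j=0$ then applies $D^{\rm in}$ to $\mathsf b_0$, and the gate for $j=n$ applies $D^{\rm out}$ to $\mathsf b_n$. The operator $U_2$ has one gate for each $j=1,\dots,n$. Controlled on $x$, this gate applies $P_{\sigma_j(x)}$ to $\mathsf b_{j-1}$ and then applies $J$ to the $w$ pairs of corresponding factors of $\mathsf b_{j-1}$ and $\mathsf a_j$. Different gates of one layer act on different ancillas, and they only read $x$. This proves (i).

We have $U(|x\ra\otimes|0\ra)=|x\ra\otimes\Theta_x$ for a real unit vector $\Theta_x$. Since $U_2$ does not act on $\mathsf b_n$, we may apply $D^{\rm out}$ last. The pair $(\mathsf a_0,\mathsf b_0)$ starts in a state proportional to $\sum_y|y\ra\otimes D^{\rm in}|y\ra$, and each $D^{\rm in}|y\ra$ lies in $V^{\otimes w}$. Apply Proposition~\ref{prop:tele} for $j=1,\dots,n$ in turn. We find that $\Theta_x$ is supported on the basis vectors $|y,\mathbf g_1,\dots,\mathbf g_n,y'\ra$ with $y,y'\in\Omega^w$ and $\mathbf g_j\in\Gamma^w$. Its amplitudes are a positive constant times
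\begin{equation}\label{block}
\big\la y'\big|\,D^{\rm out}R_{\mathbf g_n}P_{\sigma_n(x)}\dotsm R_{\mathbf g_1}P_{\sigma_1(x)}D^{\rm in}\,\big|y\big\ra.
\end{equation}

Fix $\mathbf g_1,\dots,\mathbf g_n$, and set $\sigma:=\sigma_n(x)\dotsm\sigma_1(x)$. Moving all the matrices $P_{\sigma_j(x)}$ to the left, we write the matrix in \eqref{block} as
$$(-1)^{|M|+1}P_\sigma\bigotimes_{i=1}^w\big(D_{c'_{\sigma(i)}}R_{h_i}D_{c_i}\big)$$
with some $h_1,\dots,h_w\in\Gamma$. By Proposition~\ref{prop:normal}, its average sign is
$$(-1)^{|M|+1+f}(1-2/q)^w,$$
where $f$ is the number of $i$ with $c_i\ne c'_{\sigma(i)}$. The index $i=1$ is always counted, since $c\notin\{0,c'\}$. An index $i\ne1$ is counted exactly when $\sigma(i)\in M$. Therefore $f=|M|$ if $\sigma(1)\in M$, and $f=|M|+1$ otherwise. In both cases, the average sign equals $\kappa(x)(1-2/q)^w$.

This value does not depend on $\mathbf g_1,\dots,\mathbf g_n$, so $\sg(\Theta_x)=\kappa(x)(1-2/q)^w$. Consequently,
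$$\sg(\Psi)=\sum_x\psi(x)|\psi(x)|\sg(\Theta_x)=(1-2/q)^w.$$
The estimate in \eqref{exact} follows from \eqref{dist} and $(1-2/q)^w\ge1-2w/q$.
\end{proof}

The length $n$ of the program does not appear in \eqref{exact}. To construct programs, we will use a theorem of Sekanina \cite{Sek}: the vertices of a finite connected graph can be listed, starting from any given vertex, so that consecutive vertices are at distance at most $3$.

\section{Twisted gauge theories}\label{sec:gauge}

Let $K$ be a triangulated closed connected manifold of dimension $d\ge2$. Assume that it has $N$ vertices, each with at most $\Delta$ neighbours. Assume also that $\pi_1(K)$ is generated by $p$ closed edge paths based at a vertex $v_1$, none of which leaves any vertex more than twice. For a sphere, $p=0$. For an orientable surface, one may take $p$ to be twice the genus, using paths which consist of one edge and two paths in a spanning tree.

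Let $G$ be a non-trivial finite group. A \emph{connection} assigns an element $A_{uv}=A_{vu}^{-1}$ of $G$ to each oriented edge. Thus each edge carries a qudit $\mathbb C^G$, which we attach to one of its endpoints. The connection is \emph{flat} if the product around every triangle is $1$. A function $\gamma$ from the vertices to $G$ acts by $A^\gamma_{uv}:=\gamma_u^{-1}A_{uv}\gamma_v$. We write $A^{u,g}$ for $A^\gamma$ when $\gamma_u=g$ and $\gamma=1$ elsewhere.

Suppose we are given signs $\lambda_u(A,g)\in\{\pm1\}$, each depending only on $g$ and on the restriction of $A$ to the closed star of $u$. The \emph{ground space} $\mathcal G$ consists of the functions $\psi$ which vanish on non-flat connections and satisfy
\begin{equation}\label{gs}
\psi(A^{u,g})=\lambda_u(A,g)\psi(A)\quad\text{for all }A,\ u\text{ and }g.
\end{equation}

\begin{example}[Double semion model]\label{ex:ds}
Let $K$ be an orientable surface and $G=\mathbb Z_2$. Flat connections are configurations of closed loops on the dual trivalent graph. For flat $A$, the link of $u$ contains an even number $2j$ of occupied edges. For the non-trivial $g$, set $\lambda_u(A,g):=(-1)^{j+1}$, and set $\lambda_u:=1$ in the remaining cases, namely for $g$ trivial or an odd number of occupied edges. Then \eqref{gs} is the plaquette condition of Levin and Wen \cite{LW}. Within each homology class, $\psi(A)$ is proportional to $(-1)^{\text{number of loops}}$.
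\end{example}

\begin{example}[Dijkgraaf--Witten models]\label{ex:dw}
Let $\omega$ be a $(d+1)$-cocycle on $G$ with values in $\{\pm1\}$. The vertex operator of the corresponding twisted gauge theory \cite{DW,HWW,WWH} performs a gauge transformation at $u$. It also multiplies by one value of $\omega^{\pm1}$ for each $d$-simplex containing $u$, with arguments determined by $g$ and by $A$ on that simplex. So its ground space has the form \eqref{gs}. The group $G$ need not be Abelian.
\end{example}

By \eqref{gs}, the elements of $\mathcal G$ supported on one gauge orbit form a space of dimension at most one. If this space is not zero, it is spanned by a real vector. Hence $\mathcal G$ has an orthonormal basis $(\psi_i)$ of real vectors supported on different orbits. We fix such a basis.

\begin{proposition}\label{prop:gauge}
There is a sign program of width $2|G|^{p+1}$, range $3$ and load $2p+1$ which computes a function $\kappa$ with $\kappa\psi_i\ge0$ for all $i$.
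\end{proposition}

\begin{proof}
For a flat connection $A$, let $h(A)\in G^p$ be its holonomies along the $p$ given paths. For each value $h$ which occurs, fix a flat connection $A_h$ with these holonomies. Let $z_h$ be the sign of $\sum_i\psi_i(A_h)$. We set $z_h:=1$ if this sum vanishes or if $h$ does not occur.

Let $A$ be flat and $h=h(A)$. The connections $A$ and $A_h$ have the same holonomy along every closed path based at $v_1$. Therefore $A=A_h^\gamma$ for a unique $\gamma$ with $\gamma_{v_1}=1$. It is determined by
\begin{equation}\label{transport}
\gamma_v=(A_h)_{uv}^{-1}\,\gamma_u\,A_{uv}.
\end{equation}
List the vertices as $v_1,\dots,v_N$ by Sekanina's theorem. Let $\gamma^{(j)}$ agree with $\gamma$ on $v_1,\dots,v_{j-1}$ and equal $1$ elsewhere. Applying \eqref{gs} at one vertex after another, we get
\begin{equation}\label{prod}
\psi_i(A)=\psi_i(A_h)\prod_{j=1}^N\lambda_{v_j}\big(A_h^{\gamma^{(j)}},\gamma_{v_j}\big).
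\end{equation}

The internal states of the program are the triples $(h,g,z)\in G^p\times G\times\{\pm1\}$. Initially, all components equal $1$. The program first walks along each of the $p$ closed paths, multiplying the corresponding component of $h$ on the right by the edge variables. It then visits $v_1,\dots,v_N$. At $v_j$, it takes $g$ to be $\gamma_{v_j}$ and finds $\gamma$ at the neighbours of $v_j$ from \eqref{transport}. It multiplies $z$ by the $j$-th factor of \eqref{prod}. If $j<N$, it then transports $g$ to $v_{j+1}$ by \eqref{transport}, along a fixed path of length at most $3$. For values of $h$ which do not occur, these $N$ steps do nothing.

For every $A$, flat or not, each step is a permutation of the internal states. Indeed, the first steps are translations in $h$. Each later step keeps $h$, changes $g$ by a bijection, and multiplies $z$ by a sign that does not depend on $z$. Finally, let $M$ be the set of triples with $zz_h=-1$. By \eqref{prod}, the program computes the sign of $\psi_i(A)$ whenever $\psi_i(A)\ne0$.
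\end{proof}

\begin{remark}
For the double semion model on a sphere, the program has width $4$ and load $1$. So Theorem~\ref{thm:prog} gives a state of average sign exactly $(1-2^{1-m})^4$, on a lattice of any size. It uses $24m$ ancilla qubits per plaquette and $12m$ more at each end of the walk.
\end{remark}

The ancillas can be taken from the system itself, by the usual disentangling of gauge degrees of freedom, compare with \cite{KRV}. From now on, the \emph{depth} of a circuit is its number of layers. Each layer consists of disjoint unitary gates, and each gate acts on two edges with a common vertex. All constants, including those implicit in $O(\cdot)$ and $\operatorname{poly}(\cdot)$, depend only on $|G|$, $\Delta$ and $p$.

Let $Y$ be a maximal set of vertices at mutual distance at least $3$. For each $u\in Y$, choose an edge $e_u$ starting at $u$.

\begin{lemma}\label{lem:free}
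There is a circuit of depth $O(1)$ which maps each $\psi\in\mathcal G$ to
$$\psi^\circ(A):=|G|^{|Y|/2}\,\psi(A)\prod_{u\in Y}\mathbf 1_{\{A_{e_u}=1\}}.$$
\end{lemma}

\begin{proof}
Fix $u\in Y$. For a connection $A$, set $g:=A_{e_u}$. Then $A^{u,g}$ equals $1$ on $e_u$. Let $A'$ agree with $A^{u,g}$ on all other edges, and let $A'_{e_u}:=g$. The map $A\mapsto A'$ is a bijection, so $C_u|A\ra:=\lambda_u(A,g)|A'\ra$ defines an orthogonal gate on the closed star of $u$. By \eqref{gs}, $(C_u\psi)(A')=\psi(A^{u,g})$. The right-hand side does not depend on $A'_{e_u}$ once the other coordinates of $A'$ are fixed. Thus $C_u$ leaves the edge $e_u$ in the uniform superposition, which we rotate to the basis vector of $1\in G$. The result is $|G|^{1/2}\psi(A)\mathbf 1_{\{A_{e_u}=1\}}$.

The closed stars of the vertices of $Y$ are disjoint. So this function still satisfies \eqref{gs} at the other vertices of $Y$, and all the gates can be applied in parallel. Each of them acts on $O(1)$ edges and is a product of $O(1)$ two-qudit gates.
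\end{proof}

\begin{theorem}\label{thm:gauge}
There is a constant $C=C(|G|,\Delta,p)$ with the following property. For every $\eps\in(0,1/2)$, there is a circuit $U$ on the edges of $K$, without ancillas and of depth at most $C(\log(2/\eps))^C$, such that the vectors $U\psi_i$ are real, have mutually disjoint supports, and satisfy
$$\big\|U\psi_i-|U\psi_i|\big\|\le\eps.$$
In particular, the vectors $|U\psi_i|$ are non-negative and orthonormal.
\end{theorem}

\begin{proof}
We first apply Lemma~\ref{lem:free}. Each edge $e_u$, $u\in Y$, is then in a fixed basis state. We use this state and one other basis state of the edge as an ancilla qubit. Take the program of Proposition~\ref{prop:gauge}, and let it use the value $1$ instead of reading any $e_u$. It computes the signs of the vectors $\psi_i^\circ$. Denote its width, load and length by $w$, $\nu$ and $n$, and note that $n\ge N$.

Set $m:=\lceil\log_2(4w/\eps^2)\rceil$. Let $P$ be $12mw$ plus the number of work qubits in Lemma~\ref{lem:eff}, and set $b:=\nu(\Delta^2+1)P$. Thus $b=\operatorname{poly}(m)$. We distinguish two cases.

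Case 1: $n\ge b$. Cut the program into consecutive blocks of between $b$ and $2b$ steps, and replace the steps of each block by their product. The new program has the same width and computes the same function. We apply to it the construction of Theorem~\ref{thm:prog}, which needs at most $P$ ancillas per block.

Any $t$ blocks visit at least $tb/\nu$ different vertices. By the maximality of $Y$, each of these vertices is within distance $2$ of $Y$. A ball of radius $2$ contains at most $\Delta^2+1$ vertices. Hence at least $tP$ vertices of $Y$ lie within distance $2$ of these $t$ blocks. Apply Hall's marriage theorem to $P$ copies of each block. It assigns to each block $P$ vertices of $Y$ within distance $2$ of it, with no vertex used twice. Their edges $e_u$ are the ancillas of that block.

By \eqref{exact}, the resulting vectors $U\psi_i$ satisfy the required estimate. Their supports are disjoint, since the $\psi_i^\circ$ have disjoint supports and the other edges are only read.

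It remains to bound the depth. Each gate of $U_1$ or $U_2$ is supported within distance $4$ of one block or of two consecutive blocks. This region is connected and has $O(b)$ vertices. Each vertex lies in $O(1)$ such regions, so each region meets $O(b)$ others. Hence the commuting gates of $U_1$, and then those of $U_2$, can be carried out in $O(b)$ rounds with disjoint regions in each round. One gate consists of $O(1)$ operations from Lemma~\ref{lem:eff} and at most $2b$ controlled permutations of the $w$ tensor factors of a register. Each controlled permutation is a product of $3m$ gates on $O(1)$ qudits. Any two qudits of a region can be brought together and returned by $O(b)$ swaps. So the total depth is $\operatorname{poly}(m)$.

Case 2: $n<b$. Then $N<b$, and we remove the signs exactly. If $|Y|\ge\lceil\log_2w\rceil$, we store the internal state of the program in the freed edges. We run the program, multiply by $-1$ if the state lies in $M$, and run the program backwards. With swaps, this takes depth $O(b^2)$. If $|Y|<\lceil\log_2w\rceil$, then $N\le(\Delta^2+1)|Y|=O(1)$. In this case, multiplication by $\kappa$ is itself a circuit of depth $O(1)$.
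\end{proof}

\begin{corollary}\label{cor:ds}
Let $\psi^{(N)}$ be double semion ground states, each supported on one homology class, on triangulations of a fixed closed orientable surface with $N\to\infty$ vertices and bounded degrees.
\begin{itemize}
\item[\rm(i)] For each $\eps>0$, circuits of depth independent of $N$ bring $\psi^{(N)}$ within distance $\eps$ of a non-negative unit vector.
\item[\rm(ii)] For any sequence of depths tending to infinity, however slowly, this distance can be made to tend to zero.
\item[\rm(iii)] For each $a>0$, circuits of depth polynomial in $\log N$ make the distance at most $N^{-a}$.
\end{itemize}
The same holds for the basis states $\psi_i$ of the models in Example~\ref{ex:dw}, as long as $G$, $\Delta$ and $p$ are fixed.
\end{corollary}

\begin{proof}
Up to a phase, $\psi^{(N)}$ is one of the vectors $\psi_i$. Apply Theorem~\ref{thm:gauge} with $\eps$ fixed, with $\eps\to0$ sufficiently slowly, and with $\eps=N^{-a}$, respectively.
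\end{proof}

Part (i) disproves the approximate form of Freedman's conjecture. Suppose now that phases are defined by circuits of polylogarithmic depth with errors tending to zero. Then part (iii) says that the double semion phase contains non-negative wavefunctions.

\begin{remark}
If the gates are not decomposed into two-qudit gates, no work qubits are needed, and we may take $b=O(m)$. Then $U$ consists of three layers of commuting gates of diameter $O(\log(1/\eps))$. In other words, the error is $O(e^{-cR})$ for some $c>0$, where $R$ is the radius of the light cone of $U$.
\end{remark}

\section{Exchange signs and arbitrary real states}\label{sec:more}

The signs produced by reordering graded particles on a line depend on all pairs of particles. Nevertheless, they have programs of bounded width.

\begin{proposition}\label{prop:exch}
Let $H$ be a finite Abelian group, and let $Q:H\times H\to\{\pm1\}$ be a bicharacter. Let $v_1,\dots,v_n$ be a path, and let $t_j(x)\in H$ depend only on $x_{v_j}$. Then
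$$\kappa(x)=\prod_{i<j}Q\big(t_i(x),t_j(x)\big)$$
is computed by a sign program of width $2|H|$ and range $1$ along this path.
\end{proposition}

\begin{proof}
Start from $(0,1)\in H\times\{\pm1\}$, and let the $j$-th step be $(h,z)\mapsto(h+t_j,\,zQ(h,t_j))$. Take $M:=\{z=-1\}$.
\end{proof}

\begin{example}[Cluster state]
Consider the cluster state on a ring of $2n$ qubits, in the eigenbasis of the Pauli $X$ operators. Its $\mathbb Z_2\times\mathbb Z_2$ symmetry is diagonal in this basis. Its amplitude at $x\in\{0,1\}^{2n}$ is proportional to
$$\sum_{y\in\{0,1\}^{2n}}(-1)^{\sum_iy_iy_{i+1}+\sum_ix_iy_i}.$$
Summing over the $y_i$ with odd $i$ forces $y_{2j}=y_{2n}+x_1+x_3+\dots+x_{2j-1}$ modulo $2$. Hence every non-zero amplitude has the sign
$$(-1)^{\sum_{i\le j}x_{2i-1}x_{2j}}.$$
Proposition~\ref{prop:exch} applies with $H=\mathbb Z_2^2$ and $Q((a,b),(a',b'))=(-1)^{ab'}$. Here $t_i=(x_i,0)$ for odd $i$, and $t_i=(0,x_i)$ for even $i$. Let the symmetry act trivially on the ancillas. Then all gates in Theorem~\ref{thm:prog} are symmetric. So symmetric circuits of bounded depth achieve average sign $(1-2^{1-m})^8$ for every $n$ and every fixed $m$. By \cite{EKLH}, symmetric finite-depth circuits cannot achieve average sign $1$.
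\end{example}

\begin{example}[Emergent fermions]
Place qubits $B_{\mu\nu}(x)$, $1\le\mu<\nu\le3$, on the plaquettes of $\mathbb Z^3$ based at the points $x$ of a finite box. Extend $B$ by zero outside the box. The ground state of the three-dimensional toric code with fermionic charges \cite{WW,CK,CT} is the equal-weight superposition of the $\mathbb Z_2$-valued $2$-cocycles $B$, with the signs
$$\kappa(B)=(-1)^{\sum a\cup B},\qquad da=B.$$
The choice of $a$ does not matter, since $B$ is closed and has finite support. Let $e_1,e_2,e_3$ be the unit vectors. We may take $a_3=0$ and $a_\mu(x)=\sum_{k\ge1}B_{\mu3}(x-ke_3)$ for $\mu=1,2$. The exponent then becomes
$$\sum_x\big(a_1(x)B_{23}(x+e_1)+a_2(x)B_{13}(x+e_2)\big).$$
Walking up a vertical column, a program keeps the two running sums $a_1,a_2$ and the accumulated sign, as in Proposition~\ref{prop:exch}. Walking back down, it resets $a_1$ and $a_2$ to zero, and then it moves to an adjacent column. This program has width $8$, range $1$ and load $2$. By Theorem~\ref{thm:prog}, a local circuit with $O(\log(1/\eps))$ ancillas per site brings the state within distance $\eps$ of a non-negative one, for boxes of any size.
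\end{example}

Finally, we drop the restriction on the width.

\begin{theorem}\label{thm:all}
Let $\psi\in\mathbb R^X$ be any real unit vector on a finite connected graph, and let $\eps>0$. After adding finitely many ancillas to each site, two layers of commuting gates, each supported in a ball of radius $3$, bring $\psi$ within distance $\eps$ of a non-negative unit vector.
\end{theorem}

\begin{proof}
Identify each $X_v$ with a cyclic group, and take $X$ as the set of internal states, with initial state $0$. Visit the sites in the order given by Sekanina's theorem. At $v$, add $x_v$ to the coordinate $v$ of the internal state. The final state is $x$. So, with $M:=\{x\mid\psi(x)<0\}$, the program computes the sign of $\psi$. Now apply Theorem~\ref{thm:prog} with $w=|X|$ and $m$ large enough.
\end{proof}

Since non-negative vectors are real, Theorem~\ref{thm:all} answers the approximate form of Fisher's question when ancillas are free. A state can be made almost non-negative by circuits of bounded range if and only if it can be made almost real by such circuits. This covers the doubled Fibonacci string-net state \cite{LW}, whose amplitudes are real. In that case, however, our construction uses exponentially many ancillas. We do not know whether a bounded number per site suffices.

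\begin{thebibliography}{99}
\small

\bibitem{Ba} D.~A. Barrington, Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$, J. Comput. System Sci. 38 (1989), 150--164.

\bibitem{Be} C.~H. Bennett, Logical reversibility of computation, IBM J. Res. Develop. 17 (1973), 525--532.

\bibitem{BDMS} S.~L. Braunstein, G.~M. D'Ariano, G.~J. Milburn, M.~F. Sacchi, Universal teleportation with a twist, Phys. Rev. Lett. 84 (2000), 3486.

\bibitem{BHV} S. Bravyi, M.~B. Hastings, F. Verstraete, Lieb--Robinson bounds and the generation of correlations and topological quantum order, Phys. Rev. Lett. 97 (2006), 050401.

\bibitem{BFSS} H. Buhrman, S. Fehr, C. Schaffner, F. Speelman, The garden-hose model, Proc. ITCS 2013, 145--158.

\bibitem{CK} Y.-A. Chen, A. Kapustin, Bosonization in three spatial dimensions and a 2-form gauge theory, Phys. Rev. B 100 (2019), 245127.

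\bibitem{CT} Y.-A. Chen, S. Tata, Higher cup products on hypercubic lattices: application to lattice models of topological phases, J. Math. Phys. 64 (2023), 091902.

\bibitem{CP} A. Coser, D. P\'erez-Garc\'ia, Classification of phases for mixed states via fast dissipative evolution, Quantum 3 (2019), 174.

\bibitem{DW} R. Dijkgraaf, E. Witten, Topological gauge theories and group cohomology, Comm. Math. Phys. 129 (1990), 393--429.

\bibitem{EKLH} T.~D. Ellison, K. Kato, Z.-W. Liu, T.~H. Hsieh, Symmetry-protected sign problem and magic in quantum phases of matter, Quantum 5 (2021), 612.

\bibitem{ELL} T.~D. Ellison, D. Lee, Z. Li, A. Moharramipour, Y. Panahi, B. Yoshida, Many-body chirality of topological stabilizer states, arXiv:2606.20472.

\bibitem{GB} T. Giurgica-Tiron, A. Bouland, Pseudorandomness from subset states, arXiv:2312.09206.

\bibitem{H} M.~B. Hastings, How quantum are non-negative wavefunctions?, J. Math. Phys. 57 (2016), 015210.

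\bibitem{HWW} Y. Hu, Y. Wan, Y.-S. Wu, Twisted quantum double model of topological phases in two dimensions, Phys. Rev. B 87 (2013), 125114.

\bibitem{KRV} R. K\"onig, B.~W. Reichardt, G. Vidal, Exact entanglement renormalization for string-net models, Phys. Rev. B 79 (2009), 195123.

\bibitem{LW} M.~A. Levin, X.-G. Wen, String-net condensation: a physical mechanism for topological phases, Phys. Rev. B 71 (2005), 045110.

\bibitem{RK} Z. Ringel, D.~L. Kovrizhin, Quantized gravitational responses, the sign problem, and quantum complexity, Sci. Adv. 3 (2017), e1701758.

\bibitem{Sek} M. Sekanina, On an ordering of the set of vertices of a connected graph, Publ. Fac. Sci. Univ. Brno 412 (1960), 137--142.

\bibitem{Seo} D. Seo et al., Most two-dimensional bosonic topological orders forbid sign-problem-free quantum Monte Carlo: nonpositive Gauss sum as an indicator, arXiv:2503.21925.

\bibitem{Sh} L. Shackleton, Twisted quantum doubles are sign problem-free, arXiv:2509.03708.

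\bibitem{SGR} A. Smith, O. Golan, Z. Ringel, Intrinsic sign problems in topological quantum field theories, Phys. Rev. Research 2 (2020), 033515.

\bibitem{Sp} F. Speelman, Instantaneous non-local computation of low T-depth quantum circuits, Proc. TQC 2016.

\bibitem{T} G. Torlai, J. Carrasquilla, M.~T. Fishman, R.~G. Melko, M.~P.~A. Fisher, Wavefunction positivization via automatic differentiation, Phys. Rev. Research 2 (2020), 032060.

\bibitem{WW} K. Walker, Z. Wang, (3+1)-TQFTs and topological insulators, Front. Phys. 7 (2012), 150--159.

\bibitem{WWH} Y. Wan, J.~C. Wang, H. He, Twisted gauge theory model of topological phases in three dimensions, Phys. Rev. B 92 (2015), 045101.

\end{thebibliography}

\end{document}
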